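\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Oriented trees in $(k+o(k))$-chromatic digraphs of girth seven,\\
Burr's conjecture without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burr's conjecture asserts that chromatic number $2k-2$ forces a digraph to contain every oriented tree of order $k$. Bessy, Gon\c{c}alves and Reinald proved a bound of $O(k^{3/2})$, which Fan, Lu and Chen recently lowered to $O(k\log k)$.

We determine the threshold asymptotically for digraphs whose underlying graph has girth at least seven: it is $k+o(k)$. For large $k$, these digraphs thus satisfy the conjecture with about half of the conjectured chromatic number. When only $4$-cycles are excluded, we obtain $2k+o(k)$. For arbitrary digraphs, we prove the exact bound $2k-2$ with locally injective homomorphisms in place of embeddings.
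\end{abstract}

\section{Introduction}

A graph of chromatic number $k$ has a subgraph of minimum degree at least $k-1$, in which any tree of order $k$ can be embedded greedily. Nothing so simple works for digraphs. Even in a digraph of huge chromatic number and girth, every subdigraph may have a source and a sink. Nevertheless, orientations are expected to cost only a factor of two.

\begin{conjecture}[Burr~\cite{burr}]\label{conj}
For $k\ge2$, every digraph with chromatic number at least $2k-2$ contains every oriented tree of order $k$.
\end{conjecture}

Regular tournaments of order $2k-3$, which have no out-star of order $k$, show that this would be tight. The first bounds were quadratic: $(k-1)^2$ by Burr~\cite{burr}, and $\binom k2+1$ by Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{ahlrt}. Bessy, Gon\c{c}alves and Reinald~\cite{bgr} reached $\frac83k\sqrt k+7k$, and the best general bound in the literature is the following.

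\begin{theorem}[Fan, Lu and Chen~\cite{flc}]\label{thm:flc}
For $k\ge2$, every digraph with chromatic number at least $\lfloor31\log_2(k!)\rfloor$ contains every oriented tree of order $k$.
\end{theorem}

Lu and Chen~\cite{lc} gave a linear bound for the fractional version of the problem. As for special trees, directed paths are covered by the Gallai--Hasse--Roy--Vitaver theorem and paths with three blocks by~\cite{bgr}. Antidirected trees have recently been settled as well (see the references in~\cite{flc}). As for special hosts, the conjecture holds for acyclic digraphs~\cite{ahlrt}, and for tournaments when $k$ is large~\cite{kmo}.

Here we study hosts without short cycles, which have long served as a test case for tree embedding problems. For instance, the Erd\H{o}s--S\'os conjecture was verified early on for graphs of girth five~\cite{bd} and graphs with no $4$-cycle~\cite{sw}. Throughout, the girth and the cycles of a digraph are those of its underlying simple graph, unless we say \emph{directed}.

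\paragraph{Our contributions}

Our main result replaces the bounds of~\cite{bgr} and~\cite{flc} by an asymptotically optimal one, under a girth condition that does not depend on the tree.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and every sufficiently large $k$, every digraph with girth at least $7$ and chromatic number at least $(1+\varepsilon)k$ contains every oriented tree of order $k$.
\end{theorem}

No bound below $k$ is possible, whatever the girth. Indeed, take a $(k-1)$-chromatic graph of large girth~\cite{erdos}, colour it with $1,\dots,k-1$, and direct each edge towards its larger colour. The result has no directed path of order $k$.

Excluding a single cycle length is enough for the asymptotic form of Conjecture~\ref{conj}.

\begin{theorem}\label{thm:c4}
For every $\varepsilon>0$ and every sufficiently large $k$, every digraph with no $4$-cycle and chromatic number at least $(2+\varepsilon)k$ contains every oriented tree of order $k$.
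\end{theorem}

For paths, with any number of blocks, the bounds become explicit.

\begin{theorem}\label{thm:paths}
Let $k\ge5$. A digraph $D$ contains every oriented path of order $k$ if it has girth at least $7$ and $\chi(D)\ge k+1$, or if it has no $4$-cycle and $\chi(D)\ge2k-2$.
\end{theorem}

Our last result makes no assumption on the host. A homomorphism from an oriented tree $T$ to a digraph is \emph{locally injective} if any two vertices with a common neighbour in $T$ have distinct images.

\begin{theorem}\label{thm:local}
Let $T$ be an oriented tree of order $k\ge2$, and $D$ a digraph with $\chi(D)\ge2k-2$. Then there is a locally injective homomorphism from $T$ to $D$. If the girth of $D$ exceeds the diameter of $T$, then $D$ contains $T$.
\end{theorem}

The first assertion is tight for every $k$, again because of out-stars.

\paragraph{Roadmap of our strategy}

As in~\cite{bgr}, we build a tree by gluing either many leaves at once or one of a few paths. We need to pay essentially one colour per vertex in both operations.

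For paths, we use the idea of~\cite{bgr} of repeatedly removing kernels from an acyclic set and replenishing that set. In~\cite{bgr}, a path of length $\ell$ costs $\Theta(\ell^2)$ colours, because a vertex entering the acyclic set may depend on vertices that are used later. Our main observation concerns the changes of direction along the path. In a critical digraph, a vertex with few out-neighbours has many in-neighbours, and without short cycles the part already embedded cannot obstruct all of them. Every vertex that has to enter the acyclic set is therefore free of such dependencies, and one kernel per arc suffices.

For leaves, we sharpen the absorbing sets of~\cite{flc}, so that $t$ leaves cost $(1+\varepsilon)t+O(\log k)$ colours. Theorem~\ref{thm:local} has a separate proof, by Hall's theorem and list colouring.

\paragraph{Further directions}

We do not prove Conjecture~\ref{conj}, and for embeddings in unrestricted hosts we do not improve Theorem~\ref{thm:flc}. Our proof of Theorem~\ref{thm:c4} uses the absence of $4$-cycles in just two places, Lemmas~\ref{lem:block} and~\ref{lem:directed}. In both, the difficulty in general is that many candidate vertices may depend on the same few used vertices. It would also be interesting to know whether Theorem~\ref{thm:main} holds for all triangle-free hosts.

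\paragraph{Structure of the paper}

Section~\ref{sec:prelim} contains the basic tools and the gluing of leaves. Section~\ref{sec:paths} treats paths, and Section~\ref{sec:trees} proves Theorems~\ref{thm:main} and~\ref{thm:c4} together. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and loopless. Deleting one arc from each digon preserves the underlying graph, so we assume that all hosts are oriented graphs. Degrees, neighbours and connectivity refer to the underlying graph. We write $\chi(X)$ for $\chi(D[X])$, and use freely that $\chi(D-X)\ge\chi(D)-\chi(X)$.

We need three classical facts (see~\cite{bjg}). A vertex-minimal induced subdigraph with chromatic number at least $q$ has minimum degree at least $q-1$. A digraph with no directed path of length $b$ is $b$-colourable, by the Gallai--Hasse--Roy--Vitaver theorem. Finally, an \emph{acyclic} digraph, meaning one with no directed cycle, has a \emph{kernel}: a stable set in which every other vertex has an out-neighbour.

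Let $\cD_{1/2}$ be the class of oriented graphs of girth at least $7$, and $\cD_1$ the class of oriented graphs with no $4$-cycle. Both are closed under taking subdigraphs and reversing all arcs. Until the end of Section~\ref{sec:trees} we fix $\sigma\in\{1/2,1\}$, and call a tree \emph{$c$-universal} if it is contained in every $D\in\cD_\sigma$ with $\chi(D)\ge c$. Our aim is to show that oriented trees of order $k$ are $(2\sigma+o(1))k$-universal.

\subsection{Blocked neighbours}

A set $W$ \emph{blocks} a vertex $u$ if $u\in W$ or $u$ has a neighbour in $W$. Define a non-decreasing function $\beta$ by
\[
\beta(0)=0,\qquad \beta(n)=\lfloor\sigma\max(n,2)\rfloor\quad\text{for }n\ge1.
\]

\begin{lemma}\label{lem:block}
Let $D\in\cD_\sigma$, let $W\subseteq V(D)$ be empty or induce a connected subdigraph, and let $v\notin W$. Then $W$ blocks at most $\beta(|W|)$ neighbours of $v$.
\end{lemma}

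\begin{proof}
The empty case is trivial. If $W=\{w\}$, the only candidates are $w$ and a common neighbour of $v$ and $w$, of which there is at most one. Both occur only if there is a triangle.

Suppose $|W|\ge2$. Every blocked neighbour $u$ of $v$ now has a neighbour $w_u\in W$. These vertices $w_u$ are distinct, as there is no $4$-cycle, which settles the case $\sigma=1$. For $\sigma=1/2$, take the path $vuw_u$, and if $u\notin W$ extend it by a neighbour of $w_u$ in $W$. Each of these paths has length at most three and contains two vertices of $W$. By the girth condition they meet only in $v$, so there are at most $|W|/2$ of them.
\end{proof}

\subsection{Gluing leaves}

We use the following bound on critical graphs. A graph is \emph{$q$-critical} if it has chromatic number $q$ and all its proper subgraphs are $(q-1)$-colourable.

\begin{theorem}[Kostochka and Stiebitz~\cite{ks}]\label{thm:ks}
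For every $\delta>0$ and every sufficiently large $q$, every $q$-critical triangle-free graph on $n$ vertices has at least $(1-\delta)qn$ edges.
\end{theorem}

Consequently, for every $\delta>0$ there is a constant $A_\delta$ such that
\begin{equation}\label{eq:outdeg}
\chi(F)\le(2\sigma+\delta)d+A_\delta
\quad\text{for all $F\in\cD_\sigma$ with out-degrees at most $d$.}
\end{equation}
Indeed, a critical subgraph of $F$ on $n$ vertices has at most $dn$ edges. We compare this with Theorem~\ref{thm:ks} if $\sigma=1/2$, and with its minimum degree if $\sigma=1$.

The case $t=1$ of the next lemma is due to Fan, Lu and Chen~\cite{flc}, and we follow their use of layers, a fixed point and the local lemma. To obtain the sharp coefficient of $t$, we replace their split of the layers by parity with a shifting argument in the manner of Baker~\cite{baker}.

\begin{lemma}\label{lem:absorb}
For every $\varepsilon>0$ there is $C_\varepsilon\ge1$ with the following property. For all integers $k\ge2$ and $t\ge1$, every $D\in\cD_\sigma$ has a vertex set $Z$ with
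\[
\chi(Z)\le(2\sigma+\varepsilon)t+C_\varepsilon\ln k
\]
such that each vertex outside $Z$ has at least $t$ out-neighbours in $Z$, or at least $2k$ out-neighbours in $D$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ and an integer $s\ge2$ such that
\[
\frac{s(2\sigma+\delta)(1+\delta)}{(s-1)(1-\delta)}\le2\sigma+\varepsilon.
\]
Set $\Delta=2k$ and
\[
\mu=\frac{t}{(s-1)(1-\delta)}+\frac{3(s+3)}{\delta^2}\ln\Delta .
\]
Let $F$ be the subdigraph induced by the vertices of out-degree less than $\Delta$ in $D$. We work in $F$ from now on.

Let $w_v$ be the sum of $\Delta^{-\text{length}}$ over all directed walks ending at $v$. The sum converges, since out-degrees are at most $\Delta-1$, and
\begin{equation}\label{eq:weights}
\sum_{u\in N^-(v)}w_u=\Delta(w_v-1)<\Delta w_v .
\end{equation}
Put $\lambda(v)=\lfloor\log_\Delta w_v\rfloor$. By~\eqref{eq:weights}, $\lambda$ drops by at most one along an arc.

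We construct disjoint sets $Z_1,\dots,Z_s$ in turn. To construct $Z_a$, consider the slabs
\[
B_i=\{v\notin Z_1\cup\dots\cup Z_{a-1}: a+is<\lambda(v)<a+(i+1)s\},\qquad i\in\mathbb Z.
\]
An arc between two slabs points to the one of larger index. Weights within a slab differ by a factor less than $\Delta^{s-1}$, so by~\eqref{eq:weights} the in-degrees of $F[B_i]$ are less than $\Delta^s$.

We choose the sets $Z_a\cap B_i$ in decreasing order of $i$. For $v\in B_i$, let $e_v$ be the number of its out-neighbours already placed in $Z_a$. For $p\in[0,1]^{B_i}$, put
\[
m_v(p)=e_v+\sum_{u\in N^+(v)\cap B_i}p_u .
\]
By Brouwer's theorem, the map replacing each $p_v$ by the point of $[0,1]$ closest to $p_v+\mu-m_v(p)$ has a fixed point $p$. There, $p_v>0$ implies $m_v(p)\le\mu$, and $p_v<1$ implies $m_v(p)\ge\mu$.

Place each $v\in B_i$ in $Z_a$ independently with probability $p_v$, and let $X_v$ be the number of out-neighbours of $v$ in $Z_a$. Call $v$ \emph{bad} if $p_v>0$ and $X_v>(1+\delta)\mu$, or if $p_v<1$ and $X_v<(1-\delta)\mu$. By the Chernoff bounds, this has probability at most $2e^{-\delta^2\mu/3}\le2\Delta^{-s-3}$. The event depends only on the choices in $N^+(v)\cap B_i$, so it shares a variable with fewer than $\Delta^{s+1}$ others. Since $2e\Delta^{-2}\le1$, the Lov\'asz local lemma (see~\cite{as}) gives an outcome with no bad vertex. We fix it and move to the next slab.

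At the end, $F[Z_a]$ has out-degrees at most $(1+\delta)\mu$. By~\eqref{eq:outdeg}, the set $Z=Z_1\cup\dots\cup Z_s$ satisfies
\[
\chi(Z)\le s\bigl((2\sigma+\delta)(1+\delta)\mu+A_\delta\bigr)\le(2\sigma+\varepsilon)t+C_\varepsilon\ln k
\]
for a suitable $C_\varepsilon$. A vertex of $F-Z$ lies in a slab for $s-1$ values of $a$. It therefore has at least $(s-1)(1-\delta)\mu\ge t$ out-neighbours in $Z$.
\end{proof}

When $t\le k$, we call such a set $Z$ a \emph{$t$-reservoir} of $D$. If $U\subseteq V(D)\setminus Z$ and $|U|\le k$, then every vertex outside $Z$ has at least $t$ out-neighbours outside $U$.

\begin{corollary}\label{cor:leaves}
Let $T$ have order at most $k$ and be obtained from a $c$-universal tree $T'$ by attaching $t$ leaves, with the new arcs all leaving $T'$ or all entering $T'$. Then $T$ is $(c+(2\sigma+\varepsilon)t+C_\varepsilon\ln k)$-universal for every $\varepsilon>0$.
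\end{corollary}

\begin{proof}
By symmetry, assume the arcs leave $T'$. Remove a $t$-reservoir and embed $T'$ in what remains. Each vertex of the copy has $t$ out-neighbours outside it, so the leaves can be added greedily.
\end{proof}

\section{Oriented paths}\label{sec:paths}

\subsection{One colour per arc}

Let $Q=x_\ell x_{\ell-1}\dots x_0$ be an oriented path, and let $Q_j=x_j\dots x_0$. A copy of $Q_j$ \emph{starts} at the image of $x_j$. For $j\ge1$, the \emph{$j$-successors} of a vertex of the host are its out-neighbours if $x_j\to x_{j-1}$, and its in-neighbours otherwise. We say that $Q$ \emph{turns} at an internal vertex if that vertex is a source or a sink of $Q$.

Fix an integer $m>\ell$, to be thought of as the order of a tree ending with $Q$, and put $n_j=m-1-j$. Given an induced subdigraph $H_j$ of $D$, a \emph{$j$-pair} is a pair $(W,v)$ such that
\begin{itemize}
\item $W\subseteq V(H_j)$, $v\in V(H_j)\setminus W$ and $|W|\le n_j$;
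\item $D[W]$ is empty or connected, and $D[W\cup\{v\}]$ is connected.
\end{itemize}
The pair \emph{extends} if $D-W$ contains a copy of $Q_j$ starting at $v$. This copy need not lie in $H_j$. A vertex $v$ of $H_j$ is \emph{$j$-safe} if every $j$-pair $(W,v)$ extends. In particular, all vertices of $H_0$ are $0$-safe.

\begin{lemma}\label{lem:path}
Let $D\in\cD_\sigma$ have chromatic number $q>\ell$, and suppose that
\begin{equation}\label{eq:degree}
q-j\ge\beta(n_j)+\beta(n_{j+1})+2\qquad\text{for }1\le j<\ell .
\end{equation}
Then there are induced subdigraphs $H_0\supseteq\dots\supseteq H_\ell$ and sets $Y_j\subseteq V(H_j)$ such that, for every $j$:
\begin{itemize}
\item[\normalfont(H)] $\chi(H_j)\ge q-j$, and $H_j$ has minimum degree at least $q-j-1$.
\item[\normalfont(Y)] $D[Y_j]$ is acyclic and all its vertices are $j$-safe.
\item[\normalfont(X)] If $v\in V(H_j)$ is not $j$-safe, then it has at most $\beta(n_j)$ $j$-successors in $H_j$. One of them, denoted $h_j(v)$, lies in $Y_j$ and is such that every $j$-pair $(W,v)$ with $h_j(v)\notin W$ extends.
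\item[\normalfont(T)] If $j\ge2$ and $Q$ turns at $x_{j-1}$, then every vertex of $H_j$ is $j$-safe or $(j-1)$-safe.
\end{itemize}
The hypotheses on $q$ hold whenever $q\ge2\sigma m+4$.
\end{lemma}

\begin{proof}
The last sentence follows from $\beta(n)\le\sigma n+1$ and $2\sigma\ge1$.

Let $H_0$ be vertex-minimal with chromatic number $q$, and let $Y_0=\emptyset$. Suppose $H_j$ and $Y_j$ have been found for some $j<\ell$. By symmetry, assume that the $(j+1)$-successors are the out-neighbours.

Start with $Y=Y_j$. As long as some $j$-safe vertex outside $Y$ has no out-neighbour in $Y$, add one such vertex to $Y$. Each vertex is a sink when it is added, so $D[Y]$ stays acyclic. At the end, all vertices of $Y$ are $j$-safe, and every other $j$-safe vertex has an out-neighbour in $Y$.

Let $K$ be a kernel of $D[Y]$. Let $H_{j+1}$ be a vertex-minimal induced subdigraph of $H_j-K$ with chromatic number at least $q-j-1$, and put $Y_{j+1}=Y\cap V(H_{j+1})$. Then (H) holds.

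Consider a $(j+1)$-pair $(W,v)$ and an out-neighbour $u$ of $v$ in $H_j-W$. Then $(W\cup\{v\},u)$ is a $j$-pair, and if it extends, so does $(W,v)$. We draw two consequences for a vertex $v$ of $H_{j+1}$.

\begin{itemize}
\item[(a)] \emph{If $v$ has an out-neighbour $u\in Y$, then every $(j+1)$-pair $(W,v)$ with $u\notin W$ extends. If moreover $u\notin V(H_{j+1})$, then $v$ is $(j+1)$-safe.}

This holds because $u$ is $j$-safe.

\item[(b)] \emph{If $v\notin Y$ has more than $\beta(n_{j+1})$ out-neighbours in $H_j$, then $v$ is $(j+1)$-safe.}

Take a $(j+1)$-pair $(W,v)$. By Lemma~\ref{lem:block}, some out-neighbour $u$ of $v$ in $H_j$ is not blocked by $W$. If $u$ is $j$-safe, we are done. Otherwise $h_j(u)\notin W$, since $u$ has no neighbour in $W$, and $h_j(u)\ne v$, since $v\notin Y_j$. Thus $(W\cup\{v\},u)$ extends by (X).
\end{itemize}

Every vertex of $Y_{j+1}$ has an out-neighbour in $K$, so (a) gives (Y).

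To prove (X) and (T), let $v\in V(H_{j+1})$ be a vertex that is not $(j+1)$-safe. Then $v\notin Y$, and by (b) it has at most $\beta(n_{j+1})$ out-neighbours in $H_j$. We claim that one of them lies in $Y$. If $v$ is $j$-safe, this holds by the construction of $Y$.

Suppose $v$ is not $j$-safe, so that $j\ge1$. If $Q$ turned at $x_j$, the $j$-successors would be the in-neighbours. The degree of $v$ in $H_j$ would then be at most
\[
\beta(n_j)+\beta(n_{j+1})\le q-j-2,
\]
contrary to (H). Hence $Q$ does not turn at $x_j$, which proves (T). It also shows that $h_j(v)\in Y$ is an out-neighbour of $v$, as claimed.

Let $h_{j+1}(v)$ be an out-neighbour of $v$ in $Y$. As $v$ is not $(j+1)$-safe, (a) shows that $h_{j+1}(v)\in Y_{j+1}$, and gives the rest of (X).
\end{proof}

\subsection{Bounds for paths}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $Q$ be the given path, with $m=k$ and $\ell=k-1$. Writing $n=n_j$, condition~\eqref{eq:degree} reads
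\[
\chi(D)\ge k+1-n+\beta(n)+\beta(n-1)\qquad\text{for }1\le n\le k-2 .
\]
For $\sigma=1/2$ we have $\beta(n)+\beta(n-1)\le n$, so $k+1$ suffices. For $\sigma=1$, the right side equals $k+2$ if $n=1$, $k+3$ if $n=2$, and $k+n$ otherwise. All these values are at most $2k-2$.

So Lemma~\ref{lem:path} applies. By (H) there is a vertex $v$ in $H_\ell$, and the $\ell$-pair $(\emptyset,v)$ extends, either because $v$ is $\ell$-safe or by (X).
\end{proof}

\section{Oriented trees}\label{sec:trees}

To \emph{append} a path to a tree is to identify one of its ends with a vertex of the tree. Lemma~\ref{lem:path} does not yet allow this, as the image of that vertex may not be safe. We show that $O(\sqrt k)$ extra colours remove the difficulty. In this section $k\ge9$, and $A$ denotes a sufficiently large absolute constant.

\subsection{Gluing a directed path}

The first lemma holds in every digraph. We need it only for $\sigma=1$.

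\begin{lemma}\label{lem:few}
For every digraph $D$ and integer $b\ge1$, there is a set $Z$ with $\chi(Z)\le2b$ and the following property. For every $X\subseteq V(D)\setminus Z$, all but at most $2|X|$ vertices outside $Z$ start a directed path of length $b$ in $D-X$.
\end{lemma}

\begin{proof}
Let $K$ be a largest vertex set such that every strong component of $D[K]$ is $b$-colourable. List these components as $K_1,K_2,\dots$ so that arcs between them point to smaller indices. Let $Z_i$ consist of the vertices of $K_i$ with no out-neighbour that starts a directed path of length $b$ in $D[Z_1\cup\dots\cup Z_{i-1}]$. Put $Z=\bigcup_iZ_i$. Every vertex of $K\setminus Z$ then starts a directed path of length $b$ with all its other vertices in $Z$.

Let $Z'$ be the set of vertices starting a directed path of length $b$ in $D[Z]$. Such a path from $Z_i$ stays in $Z_1\cup\dots\cup Z_i$. Hence no arc joins vertices of $Z'$ in different components, and $\chi(Z')\le b$. Also $\chi(Z\setminus Z')\le b$, as $D[Z\setminus Z']$ has no directed path of length $b$. Thus $\chi(Z)\le2b$.

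Now fix $X$. For $v\notin X$, let $R(v)$ be the set of vertices reachable from $v$ by directed paths in $D-X$. Let $S=\{v\notin X:\chi(R(v))\le b\}$. No arc of $D-X$ leaves $S$. So each strong component of $D[(K\setminus X)\cup S]$ lies either in some $R(v)$ with $v\in S$, or in a strong component of $D[K]$. In both cases it is $b$-colourable, and the choice of $K$ gives $|S\setminus K|\le|X|$.

For $v\notin S\cup X$, take a spanning out-arborescence of $D[R(v)]$ rooted at $v$ with the largest sum of depths. Its levels are stable: given an arc $u\to u'$ within a level, we could make $u$ the parent of $u'$. Hence there are more than $b$ levels, and $v$ starts a directed path of length $b$ in $D-X$. All exceptional vertices outside $Z$ therefore lie in $X\cup(S\setminus K)$.
\end{proof}

\begin{lemma}\label{lem:directed}
Let $T$ have order at most $k$ and be obtained from $T'$ by appending a directed path of length $b$, by either end. If $T'$ is $c$-universal with $c\ge2\sigma|T'|$, then $T$ is $(c+2\sigma b+A\sqrt k)$-universal.
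\end{lemma}

\begin{proof}
If $b\le2$, apply Corollary~\ref{cor:leaves} at most twice, with $\varepsilon=1$. So let $b\ge3$, and assume by symmetry that the path is directed away from $T'$. Let $D\in\cD_\sigma$ satisfy $\chi(D)\ge c+2\sigma b+A\sqrt k$, which is at least $2\sigma|T|+4$.

If $\sigma=1/2$, apply Lemma~\ref{lem:path} to the directed path $x_\ell\to\dots\to x_0$, with $\ell=b-2$ and $m=|T|$, and put $H=H_\ell$. If $\sigma=1$, apply Lemma~\ref{lem:few} with length $b-2$, and put $H=D-Z$. In both cases $\chi(H)\ge c+A\sqrt k$.

Let $d=\lceil2\sqrt k\rceil<k$. Using $\varepsilon=1$, take a $d$-reservoir $R_2$ of $H$, and then a $d$-reservoir $R_1$ of $H-R_2$. Both have chromatic number $O(\sqrt k)$, so $H-R_1-R_2$ contains a copy of $T'$. Let $U$ be its vertex set, and $x\in U$ the vertex at which the path must start.

Choose a set $N$ of $d$ out-neighbours of $x$ in $H-R_2-U$. For each $u\in N$, choose $d$ out-neighbours in $H-U$. This gives $d^2\ge4k$ directed paths $xuv$. Their ends $v$ are distinct, since there is no $4$-cycle.

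Suppose $\sigma=1$, and let $X=U\cup N$. As $2|X|<4k$, one of these ends starts a directed path of length $b-2$ in $D-X$. This completes a copy of $T$.

Suppose $\sigma=1/2$. For each of our paths, $(U\cup\{u\},v)$ is an $\ell$-pair, because $n_\ell=|T'|+1$. It is enough that one of them extends. If none does, then (X) gives $h_\ell(v)\in U\cup\{u\}$ for each of them. The out-neighbour $h_\ell(v)$ of $v$ is neither $u$ nor $x$, as $D$ has no digon or triangle. We thus have more than $|U|$ paths $xuvh_\ell(v)$ of length three from $x$ to $U$. Two have the same end, which gives a cycle of length at most six, a contradiction.
\end{proof}

\subsection{Gluing an oriented path}

A path that turns immediately is handled by property (T).

\begin{lemma}\label{lem:turn}
Let $T$ have order at most $k$ and be obtained by identifying a leaf of $T'$ with the end $x_\ell$ of a path $Q=x_\ell\dots x_0$, where $\ell\ge2$ and $Q$ turns at $x_{\ell-1}$. If $T'$ is $c$-universal with $c\ge2\sigma|T'|$, then $T$ is $(c+2\sigma\ell+A\sqrt k)$-universal.
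\end{lemma}

\begin{proof}
Assume by symmetry that $x_\ell\to x_{\ell-1}$. Let $D\in\cD_\sigma$ have at least the stated chromatic number, and apply Lemma~\ref{lem:path} with $m=|T|$. Let $L$ be the set of vertices of $H_\ell$ that are not $\ell$-safe. They are $(\ell-1)$-safe by (T), and $D[L]$ has out-degrees at most $k$ by (X). Lemma~\ref{lem:absorb}, applied to $D[L]$ with $t=\varepsilon=1$, gives $Z\subseteq L$ with $\chi(Z)=O(\log k)$ such that every vertex of $L\setminus Z$ has an out-neighbour in $Z$.

Since $\chi(H_\ell-Z)\ge c$, there is a copy of $T'$ in $H_\ell-Z$. Let $U$ be its vertex set and $x$ the image of $x_\ell$. If $x\notin L$, the $\ell$-pair $(U\setminus\{x\},x)$ extends. If $x\in L$, it has an out-neighbour $u\in Z$, and the $(\ell-1)$-pair $(U,u)$ extends. Either way, $D$ contains $T$.
\end{proof}

\begin{corollary}\label{cor:path}
Let $T$ have order at most $k$ and be obtained from $T'$ by appending any oriented path of length $\ell\ge1$. If $T'$ is $c$-universal with $c\ge2\sigma|T'|$, then $T$ is $(c+2\sigma\ell+3A\sqrt k)$-universal.
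\end{corollary}

\begin{proof}
Write the path as $y_0\dots y_\ell$, with $y_0\in V(T')$. Append $y_0y_1$ by Lemma~\ref{lem:directed}. If $y_1\dots y_\ell$ has no turn, append it by the same lemma. Otherwise let $y_i$ be its first turn, so $2\le i<\ell$. Append the directed, possibly trivial, path $y_1\dots y_{i-1}$ by Lemma~\ref{lem:directed}. Now $y_{i-1}$ is a leaf, and Lemma~\ref{lem:turn} appends the rest. Each step adds at least $2\sigma$ to the bound per new vertex, so the hypothesis on $c$ is preserved.
\end{proof}

\subsection{Growing oriented trees}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:c4}]
Let $T$ be an oriented tree of order $k$. Put $\eta=\varepsilon/3$ and $p=2C_\eta\eta^{-1}\ln k$, where $k$ is large enough that $p\ge3$.

As long as the current tree has at least $p$ leaves, delete either all its leaves that are sinks or all those that are sources, whichever are more numerous. Such a step deletes $t\ge p/2$ leaves. By Corollary~\ref{cor:leaves}, undoing it raises the universality bound by at most
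\[
(2\sigma+\eta)t+C_\eta\ln k\le(2\sigma+2\eta)t .
\]

The process stops at a tree $T^*$ with fewer than $p$ leaves. We can grow $T^*$ from one of its vertices by appending fewer than $p$ paths, each ending at a new leaf of $T^*$. A single vertex is $2\sigma$-universal, so Corollary~\ref{cor:path} shows that $T^*$ is $(2\sigma|T^*|+3Ap\sqrt k)$-universal. Restoring the deleted leaves, we find that $T$ is $c$-universal for
\[
c=(2\sigma+2\eta)k+3Ap\sqrt k .
\]
As $p=O(\log k)$, this is at most $(2\sigma+\varepsilon)k$ for large $k$. The case $\sigma=1/2$ is Theorem~\ref{thm:main}, and the case $\sigma=1$ is Theorem~\ref{thm:c4}.
\end{proof}

\section{Locally injective homomorphisms}\label{sec:local}

In this section the host is an arbitrary oriented graph. We turn the failure of Hall's condition at each vertex into a list of colours for that vertex.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
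Root $T$ at a vertex $r$, and let $T_y$ be the subtree formed by $y$ and its descendants. A \emph{$y$-map at $v$} is a locally injective homomorphism from $T_y$ to $D$ sending $y$ to $v$. We assume that there is no $r$-map, and colour $D$ with $2k-3$ colours.

Let $z$ be a child of $y$. A \emph{$z$-successor} of $v$ is an out-neighbour of $v$ if $y\to z$, and an in-neighbour otherwise. Let $N_z(v)$ be the set of $z$-successors $u$ of $v$ such that some $z$-map at $u$ sends no child of $z$ to $v$. Write $N_I(v)=\bigcup_{z\in I}N_z(v)$. The restrictions of the $y$-maps at $v$ to the children of $y$ are exactly the systems of distinct representatives of the sets $N_z(v)$, where $z$ ranges over these children.

Fix $v$. Choose $y$ such that there is no $y$-map at $v$, but there is a $z$-map at $v$ for every proper descendant $z$ of $y$. By Hall's theorem, some set $J(v)$ of children of $y$ satisfies $|N_{J(v)}(v)|<|J(v)|$.

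For a proper descendant $z$ of $y$, Hall's condition holds for the children of $z$. Call a set $I$ of these children \emph{tight} if $|N_I(v)|=|I|$. By submodularity, the union $J_z(v)$ of all tight sets is tight. Deleting a single vertex $w\notin N_{J_z(v)}(v)$ preserves Hall's condition. Hence, for every such $w$, some $z$-map at $v$ sends no child of $z$ to $w$.

Let $I_v$ be the smallest set that contains $J(v)$ and contains $J_z(v)$ whenever it contains $z$. Put $W_v=N_{I_v}(v)$. Since $I_v$ is the disjoint union of $J(v)$ and the sets $J_z(v)$ with $z\in I_v$, we have
\[
|W_v|\le|I_v|-1 .
\]

Let $G$ be the auxiliary digraph on $V(D)$, possibly with digons, in which the out-neighbourhood of $v$ is $W_v$. We claim that if $u$ and $v$ are adjacent in $D$ and there is some $z\in I_u\cap I_v$, then they are adjacent in $G$. By symmetry, assume that $u$ is a $z$-successor of $v$. If $v\in N_{J_z(u)}(u)$, then $v\in W_u$. Otherwise some $z$-map at $u$ sends no child of $z$ to $v$, and so $u\in N_z(v)\subseteq W_v$. This proves the claim.

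As colours, take the elements of $(V(T)\setminus\{r\})\times\{1,2\}$ with one of them discarded, leaving $2k-3$. Give $v$ the list of remaining colours in $I_v\times\{1,2\}$. It has size at least $2|I_v|-1\ge2|W_v|+1$. Every non-empty induced subdigraph of $G$ has a vertex $v$ whose in-degree is at most its out-degree, and which thus has at most $2|W_v|$ neighbours there. Removing such vertices one by one and colouring in reverse order, we colour $G$ properly from the lists. By the claim, this colouring is also proper on $D$, contradicting $\chi(D)\ge2k-2$.

Finally, a locally injective homomorphism sends each path of $T$ to a non-backtracking walk. If two vertices have the same image, the walk between them contains a cycle of length at most the diameter of $T$. This proves the second assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahlrt} L.~Addario-Berry, F.~Havet, C.~Linhares Sales, B.~Reed and S.~Thomass\'e. Oriented trees in digraphs. \emph{Discrete Math.} 313 (2013), 967--974.

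\bibitem{as} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Fourth edition, Wiley, 2016.

\bibitem{baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41 (1994), 153--180.

\bibitem{bjg} J.~Bang-Jensen and G.~Gutin. \emph{Digraphs: Theory, Algorithms and Applications}. Second edition, Springer, 2009.

\bibitem{bgr} S.~Bessy, D.~Gon\c{c}alves and A.~Reinald. Oriented trees in $O(k\sqrt k)$-chromatic digraphs, a subquadratic bound for Burr's conjecture. arXiv:2402.19351, 2024.

\bibitem{bd} S.~Brandt and E.~Dobson. The Erd\H{o}s--S\'os conjecture for graphs of girth 5. \emph{Discrete Math.} 150 (1996), 411--414.

\bibitem{burr} S.~A. Burr. Subtrees of directed graphs and hypergraphs. \emph{Congr. Numer.} 28 (1980), 227--239.

\bibitem{erdos} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11 (1959), 34--38.

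\bibitem{flc} L.~Fan, J.~Lu and Y.~Chen. A near-linear upper bound for Burr's conjecture. arXiv:2609.18175, 2026.

\bibitem{ks} A.~V. Kostochka and M.~Stiebitz. On the number of edges in colour-critical graphs and hypergraphs. \emph{Combinatorica} 20 (2000), 521--530.

\bibitem{kmo} D.~K\"uhn, R.~Mycroft and D.~Osthus. A proof of Sumner's universal tournament conjecture for large tournaments. \emph{Proc. London Math. Soc.} 102 (2011), 731--766.

\bibitem{lc} J.~Lu and Y.~Chen. Multicolour oriented and directed Ramsey numbers of oriented trees. arXiv:2612.24614, 2026.

\bibitem{sw} J.-F. Sacl\'e and M.~Wo\'zniak. The Erd\H{o}s--S\'os conjecture for graphs without $C_4$. \emph{J. Combin. Theory Ser. B} 70 (1997), 367--372.

\end{thebibliography}

\end{document}
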